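\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\exte}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Tingley's problem without convexity\\ and without surjectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in strictly convex Banach spaces of arbitrary dimension, every
onto isometry between the boundaries of two bounded non-convex bodies extends
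to an affine isometry between the spaces. The bodies may be disconnected and
their boundaries may be as irregular as one wishes.

We also disprove the conjecture of Cabello S\'anchez that isometric embeddings
between unit spheres are linear when the target space is strictly convex. The
sphere of every separable uniformly convex space of dimension at least two has
such an embedding which is affine on no relatively open set. For the Euclidean
circle there is a nonlinear one with a six-dimensional target.
\end{abstract}

\section{Introduction}

An onto isometry between real normed spaces is affine, by the theorem of Mazur
and Ulam~\cite{MU}. Mankiewicz~\cite{Man} showed that the same is true of an
onto isometry between convex bodies, and also between connected open sets. In
1987 Tingley~\cite{Tin} asked whether the unit sphere is already enough. Among
the many partial answers we mention those for finite-dimensional polyhedral
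spaces~\cite{KM}, unital C$^*$-algebras~\cite{MO} and planes~\cite{Ban}. The
problem has recently been solved.

\begin{theorem}[OpenAI, \cite{OAI}]\label{oai}
Every onto isometry between the unit spheres of two nonzero real Banach spaces
extends to an onto linear isometry between the spaces.
\end{theorem}

Neither symmetry nor convexity plays any role in Mankiewicz's theorem on open
sets. It is natural to ask whether they play one for boundaries. Let us call
\emph{body} the closure of a nonempty bounded open set.

\begin{question}\label{q}
Let $F\subset X$ and $G\subset Y$ be bodies in real Banach spaces. Does every
onto isometry $\tau:\partial F\to\partial G$ extend to an affine isometry from
$X$ onto $Y$?
\end{question}

Cabello S\'anchez raised this question for convex bodies in~\cite{CS}, and he
answered it for certain convex curves in strictly convex planes in~\cite{CS2}.
Nakamura and Tanaka~\cite{NT} have answered it for convex bodies in
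finite-dimensional spaces. For general bodies the answer is negative even in
$\ell_\infty^2$ (Example~\ref{squares}), so something must be required of the
norms. Our main result says that strict convexity settles the whole non-convex
case, in every dimension.

\begin{theorem}\label{main}
Let $X$ and $Y$ be strictly convex real Banach spaces of dimension at least two,
and let $F\subset X$ and $G\subset Y$ be bodies, not both convex. Then every
onto isometry $\tau:\partial F\to\partial G$ is the restriction of an affine
isometry from $X$ onto $Y$.
\end{theorem}

The spaces need not be separable, reflexive or smooth. Nothing is assumed about
the regularity or the topology of the boundaries. We do not treat the case of
two convex bodies, and we do not reprove Theorem~\ref{oai} or the theorem
of~\cite{NT}.

The proof of Theorem~\ref{oai} studies the homogeneous extension of $\tau$. A
general body has no centre, so there is no such candidate and we have to
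construct one. We do it in two steps.

\begin{itemize}
\item Some line crosses the boundary of a non-convex body four times, and then
so do all nearby lines. The map $\tau$ is affine along each of them, and this
forces it to agree with a single affine map on a relatively open set.
\item This agreement spreads to the entire boundary.
\end{itemize}

The idea of the second step comes from \cite[Theorems 3.11 and 3.12]{CS}, which
deal with spheres: distances between fixed points identify the norm on an open
cone of directions, and this produces new fixed points. For a general boundary
the procedure can stop at the vertex of a conical piece, and it does not reach
other components, so further arguments are needed.

\medskip

The other hypothesis one would like to remove from Theorem~\ref{oai} is
surjectivity. For maps defined on the whole space, Baker~\cite{Bak} proved that
every isometric embedding into a strictly convex space is affine. This motivated
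the following.

\begin{conjecture}[Cabello S\'anchez, {\cite[Section 4.2]{CS}}]\label{conj}
The strictly convex spaces are exactly the spaces $Y$ for which all isometric
embeddings $S_X\to S_Y$ have linear extensions.
\end{conjecture}

Our first step does not use surjectivity, and it yields Baker's theorem for the
union of \emph{two} concentric spheres (Proposition~\ref{two}). For one sphere
the conclusion fails, and it fails in great generality.

\begin{theorem}\label{flex}
Let $X$ be a separable uniformly convex real Banach space of dimension at least
two. There are a separable strictly convex Banach space $Y$ and an odd isometric
embedding $\tau:S_X\to S_Y$ which does not agree with an affine map on any
nonempty relatively open subset of $S_X$.
\end{theorem}

So Conjecture~\ref{conj} is false. Observe that Theorem~\ref{flex} applies to
every strictly convex space of finite dimension at least two.

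\subsection{Notations}

All spaces are real Banach spaces of dimension at least two, and $S_X$ is the
unit sphere of $X$. Subsets carry the distance given by the norm. An isometric
embedding is a map that preserves distances. We write $[x,y]$ and $]x,y[$ for
closed and open segments or intervals.

Given a body $F\subset X$, we write $\inte F$ for its interior and
$\exte F=X\setminus F$ for its exterior. Two facts will be used without mention.
Every point of $\partial F$ lies in the closures of both $\inte F$ and
$\exte F$. Every segment that meets both $\inte F$ and $\exte F$ meets
$\partial F$ in between.

\subsection{Plan of the paper}

Section~2 gathers four elementary lemmas. Section~3 proves Theorem~\ref{main},
one step at a time. Section~4 contains the results about embeddings, including
Theorem~\ref{flex} and a finite-dimensional counterexample to
Conjecture~\ref{conj}.

\section{Some general results}

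We begin with the observation behind Baker's theorem. It is used in~\cite{CS2}
to see that convexity of a plane curve is preserved by isometries.

\begin{lemma}\label{lines}
Let $A\subset X$, let $Y$ be strictly convex and let $\tau:A\to Y$ be an
isometric embedding. For every line $\ell\subset X$, the restriction of $\tau$
to $A\cap\ell$ extends to an affine map on $\ell$.
\end{lemma}

\begin{proof}
Suppose that $x$, $y$ and $z=(1-\alpha)x+\alpha y$ belong to $A$, with
$0<\alpha<1$. Then
$\|\tau(x)-\tau(y)\|=\|\tau(x)-\tau(z)\|+\|\tau(z)-\tau(y)\|$. Strict convexity
puts $\tau(z)$ in $[\tau(x),\tau(y)]$, and its distances to the endpoints give
$\tau(z)=(1-\alpha)\tau(x)+\alpha\tau(y)$. The lemma follows by fixing two
points of $A\cap\ell$ and applying this to the triples that contain them.
\end{proof}

The next lemma is a variant of a classical criterion for convexity, see
\cite[Chapter III]{HLP}.

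\begin{lemma}\label{jensen}
Let $w:[0,1]\to Y$ be continuous. Suppose that, whenever $s<t$, there is some
$\beta\in\,]0,1[$ with $w((1-\beta)s+\beta t)=(1-\beta)w(s)+\beta w(t)$. Then
$w$ is affine.
\end{lemma}

\begin{proof}
After subtracting an affine map we have $w(0)=w(1)=0$. If $w$ is not identically
zero, take a component $]s,t[$ of the open set where $w\neq0$. Then
$w(s)=w(t)=0$, and the hypothesis gives a zero of $w$ in $]s,t[$, which is
absurd.
\end{proof}

\begin{lemma}\label{four}
Let $F\subset X$ be a non-convex body. There are $x\in\partial F$, $u\neq 0$ and
$0<t_1<t_2<t_3<t_4$ such that
\begin{equation}\label{alt}
x+t_1u,\ x+t_3u\in\inte F,\qquad x+t_2u,\ x+t_4u\in\exte F.
\end{equation}
\end{lemma}

\begin{proof}
Some segment with endpoints in $F$ meets the open set $\exte F$. Moving the
endpoints slightly, we may take them in $\inte F$. As $F$ is bounded, the line
through them reaches $\exte F$ beyond both endpoints. Take for $x$ a boundary
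point beyond one of them.
\end{proof}

The last lemma will replace connectedness of the boundary. Its proof is the
usual lifting argument for unicoherence.

\begin{lemma}\label{enclose}
Let $F\subset X$ be a body, and suppose that $\partial F$ is the disjoint union
of two closed sets $Z\neq\emptyset$ and $Z'$. Then there is $p\notin Z$ such
that every ray starting at $p$ meets $Z$. In particular, every nonzero vector
has a positive multiple in $Z-Z$.
\end{lemma}

\begin{proof}
If $Z'$ is empty, any $p\in\inte F$ will do. Otherwise put
$$\rho(x)=\frac{\dist(x,Z)}{\dist(x,Z)+\dist(x,Z')},$$
and let $\sigma=\rho$ on $F$ and $\sigma=-\rho$ on $\exte F$. The function
$\sigma$ is continuous outside $Z'$. The function $e^{i\pi\sigma}$ is continuous
on all of $X$, and it equals $1$ exactly on $Z$.

Fix $z\in Z$. Since $X$ is simply connected and locally path connected, there is
a continuous $h:X\to\R$ with $e^{i\pi h}=e^{i\pi\sigma}$ and $h(z)=0$. All zeros
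of $h$ lie in $Z$. Near $z$ we have $h=\sigma$, so $h$ takes both signs. The
complement of a ball containing $F$ is connected, so $h$ has constant sign
there. Choose $p$ where $h$ has the opposite sign. Then $h$ vanishes somewhere
on each ray starting at $p$.
\end{proof}

\section{The main result}

We first construct the affine map that will extend $\tau$.

\begin{prop}\label{germ}
Let $F\subset X$ be a body, let $Y$ be strictly convex and let
$\tau:\partial F\to Y$ be an isometric embedding. Suppose that $x\in\partial F$,
$u$ and $0<t_1<t_2<t_3<t_4$ satisfy \eqref{alt}. Then there are an open convex
cone $K$ containing $u$ and a bounded linear map $T:X\to Y$ such that
$\|Tv\|=\|v\|$ for all $v\in K$ and
$$\tau(z)=\tau(x)+T(z-x)\qquad\text{for all }z\in\partial F\cap(x+K).$$
\end{prop}

\begin{proof}
We may suppose that $x=0$ and $\tau(0)=0$. Take $\varphi\in X^*$ with
$\varphi(u)=1$, and put
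$$D=\{\theta\in X:\varphi(\theta)=1,\ \|\theta-u\|<\e\},\qquad
K=\{\lambda\theta:\lambda>0,\ \theta\in D\}.$$
Here $\e>0$ is so small that $t_1D$ and $t_3D$ lie in $\inte F$, while $t_2D$
and $t_4D$ lie in $\exte F$. Thus, for every $\theta\in D$ and $j=1,2,3$, there
is $\lambda\in\,]t_j,t_{j+1}[$ with $\lambda\theta\in\partial F$. By
Lemma~\ref{lines}, the vector
$$W(\theta)=\tau(\lambda\theta)/\lambda$$
is the same for all $\lambda>0$ such that $\lambda\theta\in\partial F$. Clearly
$\|W(\theta)\|=\|\theta\|$.

The map $W:D\to Y$ is continuous. Indeed, let $\theta_n\to\theta$ in $D$ and
choose $\lambda_n\in[t_1,t_2]$ with $\lambda_n\theta_n\in\partial F$. Every
subsequence has a further subsequence along which $\lambda_n$ tends to some
$\lambda$. Then $\lambda\theta\in\partial F$, and $W(\theta_n)\to W(\theta)$
along that subsequence.

Now take different $\theta,\theta'\in D$, and choose boundary points
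$$z=\lambda\theta\ \text{ with }t_1<\lambda<t_2,\qquad
z'=\lambda'\theta'\ \text{ with }t_3<\lambda'<t_4.$$
The segment $[z,z']$ lies in $K$, and on it $\varphi$ runs from $\lambda$ to
$\lambda'$. So the segment meets $t_2D\subset\exte F$ and $t_3D\subset\inte F$.
It therefore contains a third boundary point $z''=(1-\alpha)z+\alpha z'$, with
$0<\alpha<1$. Put
$$\lambda''=(1-\alpha)\lambda+\alpha\lambda',\qquad
\beta=\alpha\lambda'/\lambda''\in\,]0,1[.$$
Then $z''=\lambda''((1-\beta)\theta+\beta\theta')$, and Lemma~\ref{lines} gives
$$W((1-\beta)\theta+\beta\theta')
=\frac{(1-\alpha)\tau(z)+\alpha\tau(z')}{\lambda''}
=(1-\beta)W(\theta)+\beta W(\theta').$$
By Lemma~\ref{jensen}, $W$ is affine on every segment of $D$.

It follows that $T(\lambda\theta)=\lambda W(\theta)$ is additive and positively
homogeneous on $K$. So $T$ extends linearly to $K-K=X$. It preserves the norm on
the open set $K$, hence it is bounded. It agrees with $\tau$ on
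$\partial F\cap K$ by construction.
\end{proof}

The next lemma is the only place where the surjectivity of $\tau$ is needed.

\begin{lemma}\label{onto}
In Proposition~\ref{germ}, suppose also that $X$ is strictly convex and that
$\tau(\partial F)=\partial G$ for some body $G\subset Y$. Then $T$ is an
isomorphism from $X$ onto $Y$.
\end{lemma}

\begin{proof}
We keep the normalisation $x=0$, $\tau(0)=0$. If $Tv=0$, then
$\|u+sv\|=\|Tu\|=\|u\|$ for all small $s$, so $v=0$ by strict convexity. Thus
$T$ is injective.

The set $\partial F\cap K$ is nonempty and relatively open, and $\tau$ is a
homeomorphism onto $\partial G$. So there is an open ball $B$, centred at a
point of $\partial G$, such that
\begin{equation}\label{inside}
\partial G\cap B\subset T(\partial F).
\end{equation}
Suppose that $T(X)\neq Y$. Then $T(X)$ has empty interior, and we can choose
$p\in B\cap\inte G$ outside $T(X)$. For every $q\in B\cap\exte G$, the segment
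$]p,q[$ meets $T(X)$ by \eqref{inside}, so $q\in T(X)+\R p$. The subspace
$T(X)+\R p$ has nonempty interior and therefore equals $Y$. By the open mapping
theorem, $(v,s)\mapsto Tv+sp$ is an isomorphism from $X\oplus\R$ onto $Y$. In
particular $T(X)$ is a closed hyperplane.

This hyperplane cuts $B$ into two open half-balls, neither of which meets
$\partial G$. Since $B$ meets both open sets $\inte G$ and $\exte G$, one
half-ball lies in each of them. Hence $B\cap T(X)\subset\partial G$. By
\eqref{inside} and injectivity, $\partial F$ contains the nonempty open set
$T^{-1}(B)$. This is impossible.
\end{proof}

Lemma~\ref{onto} allows us to identify the two spaces. Until the end of the
proof of Proposition~\ref{spread}, we work with a body $F$ in $(X,\|\cdot\|)$,
an equivalent strictly convex norm $\|\cdot\|'$, and a map
$\tau:\partial F\to X$ such that
$$\|\tau(x)-\tau(y)\|'=\|x-y\|\qquad(x,y\in\partial F).$$
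Let $Z$ be the closed set of fixed points of $\tau$, and let $O$ be the largest
open subset of $X$ such that $O\cap\partial F\subset Z$. We say that a segment
is \emph{crossing} if it is contained in $O$ and meets both $\inte F$ and
$\exte F$. We say that $x\in X\setminus O$ is a \emph{vertex} if no line through
$x$ contains a crossing segment.

Strict convexity will be used in the following form. For $v\in X$ and $e\neq0$,
the convex function $s\mapsto\|v+se\|'$ has a unique minimiser. It is strictly
decreasing to the left of that point and strictly increasing to the right.

\begin{lemma}\label{vertex}
Every point of $Z\setminus O$ is a vertex.
\end{lemma}

\begin{proof}
Suppose that some point of $Z\setminus O$ is not a vertex, and take it as the
origin. Since $0\notin O$, there are $u\in S_X$ and $0<\alpha<\beta$ such that
$[\alpha u,\beta u]$ lies in $O$ and has one endpoint in $\inte F$ and the other
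in $\exte F$. These are open conditions on the endpoints. So there is $\e>0$
such that
\begin{equation}\label{hit}
[p,q]\cap Z\neq\emptyset\qquad\text{whenever }
\|p-\alpha u\|\leq\e\text{ and }\|q-\beta u\|\leq\e.
\end{equation}
Apply this to $p=\alpha v$ and $q=\beta v$. As $0$ and a positive multiple of
$v$ are then fixed by $\tau$, we get
\begin{equation}\label{agree}
\|v\|'=\|v\|\qquad\text{whenever }\|v-u\|\leq\e/\beta.
\end{equation}

Put $\delta=\alpha\e/(2\beta)$. Every $x\in\partial F$ close enough to $0$
satisfies $\|x\|<\delta$ and $\eta:=\|\tau(x)-x\|<\delta$. Suppose that $\eta>0$
for one such $x$, and write $\tau(x)=x+\eta e$ with $\|e\|=1$.

Let $\sigma\in\{\delta,-\delta\}$. Since $\|x+\sigma e\|\leq\e$, \eqref{hit}
gives a fixed point $z=x+\sigma e+\lambda u$, where $\lambda\in[\alpha,\beta]$
depends on $\sigma$. We have $|\sigma|/\lambda\leq\e/\beta$, so by
\eqref{agree} the two norms agree at $z-x$. Therefore
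$$\|\lambda u+\sigma e\|'=\|z-x\|=\|z-\tau(x)\|'
=\|\lambda u+(\sigma-\eta)e\|'.$$
The minimiser of $s\mapsto\|u+se\|'$ must then lie between
$(\sigma-\eta)/\lambda$ and $\sigma/\lambda$. For $\sigma=\delta$ this says that
it is positive, and for $\sigma=-\delta$ that it is negative.

So $\eta=0$ for every $x\in\partial F$ near $0$. This means that $0\in O$, a
contradiction.
\end{proof}

\begin{lemma}\label{conical}
If a segment $J\subset O$ lies on a line through a vertex $x$, then $J$ is
contained in one of the three sets $\inte F$, $\partial F$, $\exte F$.
\end{lemma}

\begin{proof}
The segment cannot meet both $\inte F$ and $\exte F$. Suppose it contains
$p\in\inte F$ and $q\in\partial F$. As $x\notin J$, we can write
$p=x+\lambda(q-x)$. Take $q'\in\exte F$ close to $q$ and put
$p'=x+\lambda(q'-x)$. Then $[p',q']$ is a crossing segment on a line through
$x$, which is impossible. The same argument works with $\inte F$ and $\exte F$
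interchanged.
\end{proof}

\begin{prop}\label{spread}
Suppose that some crossing segment $J$ contains two different points $z_1,z_2$
of $\partial F$. Then $\|\cdot\|'=\|\cdot\|$ and $\tau$ is the identity.
\end{prop}

\begin{proof}
We show first that $Z\subset O$. Suppose that $x_0\in Z\setminus O$. By
Lemma~\ref{vertex} this point is a vertex, so it is not on the line that
contains $J$.

For $i=1,2$, follow the ray from $x_0$ through $z_i$ beyond $z_i$. By
Lemma~\ref{conical}, it stays in $\partial F$ as long as it stays in $O$. Since
$\partial F$ is bounded, it has a first point $x_i\notin O$ after $z_i$. The
segment $]z_i,x_i[$ lies in $O\cap\partial F\subset Z$. Hence
$x_i\in Z\setminus O$, and $x_i$ is a vertex too. The three vertices
$x_0,x_1,x_2$ are not collinear, and the affine plane $\Pi$ that they span
contains $J$.

Let $p\in O\cap\Pi$, and choose two of these vertices, $x_i$ and $x_j$, which
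are not collinear with $p$. If $q\in\Pi$ is close to $p$, the line through $x_i$
and $p$ meets the line through $x_j$ and $q$ at a point $r$ close to $p$. The
segments $[p,r]$ and $[r,q]$ then lie in $O$. By Lemma~\ref{conical}, $p$ and
$q$ belong to the same one of the sets $\inte F$, $\partial F$, $\exte F$. So
each of these sets meets $O\cap\Pi$ in a relatively open set. The connected set
$J$ must be contained in one of them, although it is a crossing segment. This
contradiction proves that $Z\subset O$.

Consequently $\partial F\setminus Z=\partial F\setminus O$ is closed. By
Lemma~\ref{enclose}, every nonzero vector has a positive multiple in $Z-Z$. The
two norms agree on $Z-Z$, so they are equal.

Finally, suppose that $e=\tau(x)-x\neq0$ for some $x\in\partial F$. Take
$\lambda>0$ and $z$ such that $z$ and $z+\lambda e$ belong to $Z$. Each of these
two points is equidistant from $x$ and $\tau(x)$. So $n(s)=\|z-x+se\|'$
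satisfies $n(0)=n(-1)$ and $n(\lambda)=n(\lambda-1)$. Its minimiser $s_0$ then
satisfies $-1<\lambda-1<s_0<0<\lambda$, and we obtain
$$n(\lambda)>n(0)=n(-1)>n(\lambda-1).$$
This is a contradiction, so $\tau$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $\tau$ by its inverse if necessary, we may suppose that $F$ is not
convex. Take $x$, $u$ and $t_1,\dots,t_4$ from Lemma~\ref{four}, and translate
so that $x=0$ and $\tau(0)=0$. By Proposition~\ref{germ} and Lemma~\ref{onto},
there are an open convex cone $K$ containing $u$ and an isomorphism $T$ from $X$
onto $Y$ such that $\tau=T$ on $\partial F\cap K$.

Consider the strictly convex norm $\|v\|'=\|Tv\|$ and the map
$T^{-1}\circ\tau:\partial F\to X$. The corresponding set $O$ contains $K$. So
$[t_1u,t_3u]$ is a crossing segment, and it contains boundary points on both
sides of $t_2u$. By Proposition~\ref{spread}, $T$ is an isometry and $\tau=T$
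on $\partial F$.
\end{proof}

\section{Examples and remarks}

Strict convexity cannot be omitted from Theorem~\ref{main}.

\begin{example}\label{squares}
In $\ell_\infty^2$, let $F=([-4,-2]\cup[2,4])\times[-1,1]$. Define $\tau$ on
$\partial F$ by $\tau(a,b)=(a,b)$ if $a<0$ and $\tau(a,b)=(a,-b)$ if $a>0$. Then
$\tau$ is an isometry of $\partial F$ onto itself with no affine extension.
\end{example}

\begin{proof}
The map is isometric on the boundary of each square, and the distance between
points of different squares depends only on their first coordinates. An affine
map that fixes the boundary of the left square is the identity.
\end{proof}

From here on we deal with maps that need not be onto.

\subsection{Two concentric spheres}

\begin{prop}\label{two}
Let $0<r<1$ and let $Y$ be strictly convex. For any Banach space $X$, every
isometric embedding $\tau:S_X\cup rS_X\to Y$ extends to an affine isometric
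embedding of $X$.
\end{prop}

\begin{proof}
By Lemma~\ref{lines}, $\tau$ extends affinely along each line through the
origin. This defines a map $\widetilde\tau$ on $X\setminus\{0\}$.

The domain of $\tau$ is the boundary of the body $F=\{z:r\leq\|z\|\leq1\}$.
Given $u\in S_X$, condition \eqref{alt} holds with $x=-u$ and
$(t_1,t_2,t_3,t_4)=(\frac{1-r}2,1,\frac{3+r}2,3)$. Proposition~\ref{germ}
provides an affine map that agrees with $\tau$ at $rv$ and at $v$ for every
$v\in S_X$ close to $u$. This map agrees with $\widetilde\tau$ on the rays
spanned by those $v$.

Thus $\widetilde\tau$ is locally affine on the connected open set
$X\setminus\{0\}$, so it is the restriction of one affine map. The linear part
of this map preserves the norm of $v-rv$ for all $v\in S_X$.
\end{proof}

\subsection{A single sphere}

We now prove Theorem~\ref{flex}. We shall embed $S_X$ in a space with a supremum
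norm in such a way that each normalised chord is exposed by a coordinate of its
own. Then we make the norm strictly convex without changing the length of any
chord. The first part is in the spirit of the study of extreme molecules in
Lipschitz-free spaces, see~\cite{Wea}. The second uses a supremum of convex
functions, a familiar device in renorming theory, see~\cite{DGZ}.

Let $X$ be separable and uniformly convex, and let $P$ be the set of pairs
$p=(x,y)$ of different points of $S_X$. For such a pair we write
$d(p)=\|x-y\|$, $p^*=(-y,-x)$, $N_p=\{y,-x\}$ and
$$h_p(z)=\tfrac12\big(\dist(z,N_p)-\dist(z,-N_p)\big)\qquad(z\in S_X).$$
The function $h_p$ is odd and $1$-Lipschitz. Moreover,
$$|h_p|\leq d(p)/2,\qquad h_p=d(p)/2\ \text{ on }-N_p,\qquad
h_p=-d(p)/2\ \text{ on }N_p.$$
In particular $h_p(x)-h_p(y)=\|x-y\|$. So $\tau(z)=(h_p(z))_{p\in P}$ defines an
odd isometric embedding of $S_X$ into $\ell_\infty(P)$.

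Let $E$ be the closed linear span of $\tau(S_X)$. It is separable, and every
$v\in E$ satisfies
\begin{equation}\label{vanish}
v(p)\to0\quad\text{as }d(p)\to0.
\end{equation}
For $p=(x,y)$, let $m_p=(\tau(x)-\tau(y))/d(p)$. Then
$\|m_p\|_\infty=m_p(p)=1$, $m_{p^*}=m_p$ and $m_{(y,x)}=-m_p$. Also
$\tau(x)=m_{(x,-x)}$.

\begin{lemma}\label{expose}
Let $p_k,q_k\in P$ satisfy $\inf_k d(p_k)>0$ and $m_{q_k}(p_k)\to1$. Then the
distance in $X\times X$ from $q_k$ to $\{p_k,p_k^*\}$ tends to $0$.
Consequently $\|m_{q_k}-m_{p_k}\|_\infty\to0$.
\end{lemma}

\begin{proof}
We omit the index $k$. Write $p=(x,y)$, $q=(z',z)$, $N=N_p$ and $z'=z+ru$, with
$\|u\|=1$ and $0<r\leq2$. Both distance functions in the definition of $h_p$ are
$1$-Lipschitz, so the hypothesis gives
\begin{align*}
\dist(z',N)-\dist(z,N)&=r(1-o(1)),\\
\dist(z,-N)-\dist(z',-N)&=r(1-o(1)).
\end{align*}

Let $a$ be a point of $N$ nearest to $z$. We claim that $l=\|z-a\|$ tends to
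$0$. Otherwise, pass to a subsequence with $l\geq c>0$ and write $z-a=lv$. The
first equality above yields $\|lv+ru\|\geq l+r(1-o(1))$. By convexity of
$t\mapsto\|lv+tu\|$, we get $\|lv+2u\|\geq l+2-o(1)$. A norming functional for
$lv+2u$ then takes values tending to $1$ at both $u$ and $v$. So $\|u+v\|\to2$,
and $\|u-v\|\to0$ by uniform convexity.

The point $z-(l/2)u$ is on the line through the unit vectors $z$ and $z'$, and
it is outside $[z,z']$. Hence its norm is at least $1$. But its distance to
$(z+a)/2$ tends to $0$, and $\|(z+a)/2\|$ stays below a constant less than $1$
because $l\geq c$. This proves the claim.

So $\dist(z,N)\to0$. In the same way the second equality gives
$\dist(z',-N)\to0$. It follows that $h_p(z')-h_p(z)=d(p)+o(1)$, and hence
$r=d(p)+o(1)$. Moreover, $q$ is within $o(1)$ of one of the pairs
$$(x,y),\qquad(-y,-x),\qquad(x,-x),\qquad(-y,y).$$
Along a subsequence where one of the last two occurs, $r\to2$. Then
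$\|x-y\|\to2$, so $\|x+y\|\to0$ by uniform convexity, and $q$ is within $o(1)$
of $p$ as well.

The last assertion follows because $\tau$ is isometric and $d(p)$ is bounded
away from $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flex}]
By Lemma~\ref{expose}, for each integer $n\geq1$ there is
$\delta_n\in\,]0,1/n]$ such that the conditions $d(p)\geq1/n$ and
$m_q(p)>1-\delta_n$ imply $\|m_q-m_p\|_\infty<1/n$. As $E$ is separable, there
is an injective linear map $R:E\to\ell_2$ of norm at most $1$. Consider the
seminorms
$$\rho_p(v)=\|R(v-v(p)m_p)\|_2\leq2\|v\|_\infty.$$
Reversing the pair $q$ if necessary, we see that
\begin{equation}\label{small}
d(p)\geq1/n\ \text{ and }\ |m_q(p)|>1-\delta_n\quad\Longrightarrow\quad
\rho_p(m_q)<2/n.
\end{equation}
Put $\psi_n(t)=(\max\{t-2/n,0\})^2$ and define, for $v\in E$,
$$\Phi_p(v)=|v(p)|+\sum_{n\geq1/d(p)}2^{-n-2}\delta_n\,\psi_n(\rho_p(v)),\qquad
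\Phi(v)=\sup_{p\in P}\Phi_p(v).$$
Every summand is convex and even, and
$\|v\|_\infty\leq\Phi(v)\leq\|v\|_\infty+\|v\|_\infty^2$. So $\Phi$ is convex
and continuous, and $\{\Phi\leq1\}$ is the unit ball of an equivalent norm whose
sphere is $\{\Phi=1\}$. Let $Y$ be $E$ with this norm.

\medskip\noindent\emph{The map $\tau$ is an isometric embedding into $S_Y$.}
If the term of index $n$ in $\Phi_p(m_q)$ is not zero, then
$\delta_n\leq1-|m_q(p)|$ by \eqref{small}. Since $\psi_n(\rho_p(m_q))\leq4$,
that term is at most $2^{-n}(1-|m_q(p)|)$. Summing, we get $\Phi_p(m_q)\leq1$.
As $\Phi_q(m_q)=1$, every $m_q$ belongs to $S_Y$, which is what we needed.

\medskip\noindent\emph{The space $Y$ is strictly convex.}
Suppose that $\Phi(v)=\Phi(v+e)=\Phi(v-e)=1$. We have to show that $e=0$. Choose
$p_k$ with $\Phi_{p_k}(v)\to1$. By \eqref{vanish} and the range of the sum,
$\Phi_p(v)\to0$ as $d(p)\to0$, so $\inf_k d(p_k)>0$. The nonnegative numbers
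$\Phi_{p_k}(v+e)+\Phi_{p_k}(v-e)-2\Phi_{p_k}(v)$ tend to $0$, and so does the
corresponding expression for each convex summand. Writing
$$a_k=R(v-v(p_k)m_{p_k}),\qquad b_k=R(e-e(p_k)m_{p_k}),$$
we obtain, for every sufficiently large fixed $n$,
\begin{equation}\label{gap}
\psi_n(\|a_k+b_k\|_2)+\psi_n(\|a_k-b_k\|_2)-2\psi_n(\|a_k\|_2)\to0.
\end{equation}

We claim that $b_k\to0$. If not, pass to a subsequence along which
$\|b_k\|_2\geq c>0$, $\|a_k\|_2\to\alpha$ and
$\|a_k\pm b_k\|_2\to\alpha_\pm$. Fix a large $n$ with $2/n<c$. We have
$2\alpha\leq\alpha_++\alpha_-$, and the parallelogram law gives
$$\max\{\alpha_+,\alpha_-\}\geq\sqrt{\alpha^2+c^2}>\max\{\alpha,2/n\}.$$
If $\alpha_+=\alpha_-$, then $\psi_n(\alpha_\pm)>\psi_n(\alpha)$. If
$\alpha_+\neq\alpha_-$, then the convex function $\psi_n$ is not affine between
them, so
$$\psi_n(\alpha_+)+\psi_n(\alpha_-)>
2\psi_n\Big(\frac{\alpha_++\alpha_-}2\Big)\geq2\psi_n(\alpha).$$
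Both cases contradict \eqref{gap}, and the claim is proved.

The series in $\Phi_p$ is a Lipschitz function of $\rho_p$ on bounded sets,
uniformly in $p$. Since $b_k\to0$, it follows that
$$1\geq\max_\pm\Phi_{p_k}(v\pm e)=\Phi_{p_k}(v)+|e(p_k)|+o(1).$$
So $e(p_k)\to0$. Then $Re=b_k+e(p_k)Rm_{p_k}\to0$, and $e=0$.

\medskip\noindent\emph{The map $\tau$ is nowhere affine.}
Applied to constant sequences, Lemma~\ref{expose} shows that $m_q=m_p$ only if
$q\in\{p,p^*\}$. Every nonempty relatively open subset of $S_X$ contains a short
arc of a two-dimensional section. Such an arc has two different chords $p$ and
$q$ with the same direction and orientation, and $q\neq p^*$ because the arc is
short. If $\tau$ agreed with an affine map on the arc, we would have $m_q=m_p$.
\end{proof}

\subsection{A six-dimensional example}

Conjecture~\ref{conj} fails even when both spaces are finite-dimensional.

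\begin{example}
There is a strictly convex norm on $\C^3=\R^6$ for which
$\tau(\zeta)=(\zeta,\zeta^3,\zeta^5)$ is an isometric embedding of the Euclidean
circle $\{|\zeta|=1\}$ into the unit sphere. Its range spans $\R^6$, so it has
no linear extension.
\end{example}

\begin{proof}
Consider the set
$$M=\{(\zeta,\,r\zeta^3,\,(r^2+r-1)\zeta^5):|\zeta|=1,\ -3\leq r\leq1\}.$$
Taking $r=1$, we see that it contains the range of $\tau$. It also contains all
normalised chords. Indeed, let $0<t<\pi$ and put $\zeta=ie^{is}$ and
$r=-\sin3t/\sin t=-1-2\cos2t$. Since
$\sin5t/\sin t=4\cos^22t+2\cos2t-1=r^2+r-1$, we have
$$\frac{\tau(e^{i(s+t)})-\tau(e^{i(s-t)})}{|e^{i(s+t)}-e^{i(s-t)}|}
=(\zeta,\,r\zeta^3,\,(r^2+r-1)\zeta^5).$$
So it is enough to find a strictly convex norm whose sphere contains $M$.

For $z=(z_1,z_2,z_3)$, put $g(z)=|z_2|^2+\re(z_2\bar z_1^{\,3})-1$ and
$$\Psi(z)=L(|z_1|^2-1)+g(z)-\re(z_3\bar z_1^{\,5})+\e\big(|z_3|^2-g(z)^2\big),$$
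where $L,\e>0$. On $M$ we have $g=r^2+r-1$, so $\Psi$ vanishes on $M$. Also
$\Psi$ is even and $\Psi(0)<0$.

Let $D$ be the closed Euclidean ball of radius $6$. It contains $M$ in its
interior. The Hessian of $\Psi$ in the variables $(z_2,z_3)$ does not depend on
$L$. It is block diagonal, with blocks $2I+O(\e)$ and $2\e I$, uniformly on $D$.
Fix $\e$ so small that it is positive definite on $D$. The term containing $L$
adds $2LI$ to the $z_1$ block of the full Hessian and changes nothing else. By
compactness, the full Hessian is positive definite on $D$ when $L$ is large.

The set $B=\{z\in D:\Psi(z)\leq0\}$ is then compact, convex and symmetric, with
$0$ in its interior. The midpoint of two different points of $B$ is interior to
$D$ and has $\Psi<0$. So $B$ is the unit ball of a strictly convex norm. If
$z\in M$, then $\Psi(0)<0=\Psi(z)$, and convexity gives $\Psi(\lambda z)>0$ for
$\lambda>1$ close to $1$. Hence $z$ has norm one.
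\end{proof}

\begin{remark}
Theorem~\ref{flex} shows that Proposition~\ref{germ} has no analogue for convex
bodies. An isometric embedding of the boundary of a non-convex body into a
strictly convex space is always affine on some relatively open set, whereas an
embedding of a sphere may be affine on none. This is why the proof of
Theorem~\ref{main} does not reach the case of two convex bodies.
\end{remark}

\end{document}
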